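\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nz}{\setminus\{0\}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A short proof of the inhomogeneous\\ Groshev type theorem on manifolds}
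\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Badziahin, Beresnevich and Velani on inhomogeneous dual approximation on non-degenerate manifolds, including its multivariable and Hausdorff measure forms. Both convergence and divergence are reduced to elementary facts about intervals on a line. The only deep input is a homogeneous estimate of Bernik, Kleinbock and Margulis, on which the original proof also rests. The divergence argument covers nice manifolds as well. For these we make explicit a normalisation used in the original proof, and show by an example that it cannot be dropped.
\end{abstract}

{\small
\noindent\emph{Key words and phrases}: dual Diophantine approximation, non-degenerate manifolds, Groshev type theorem, Hausdorff measure

\medskip
\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11K60
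}

\section{Introduction}

\subsection{Motivation and main results}

We write $|\cdot|$ for the supremum norm and $\|x\|$ for the distance from $x\in\R$ to $\Z$. A \emph{multivariable approximating function} is a positive function $\Psi$ on $\R^n$ with $\Psi(\va)\ge\Psi(\vb)$ whenever $|a_i|\le|b_i|$ for every $i$. For such a $\Psi$ and for $\theta:\R^n\to\R$, put
$$
\cW_n^\theta(\Psi):=\big\{\vy\in\R^n:\ \|\va\cdot\vy+\theta(\vy)\|<\Psi(\va)\ \text{ for infinitely many }\va\in\Z^n\nz\big\}.
$$
The problem is to measure the part of this set that lies on an $m$-dimensional manifold $\cM\subset\R^n$. We use the induced Lebesgue measure $|\cdot|_\cM$ and the Hausdorff measures $\cH^s$.

A local parameterisation $\vf$ of $\cM$ is \emph{$l$-non-degenerate at $\vx_0$} if it is $C^{(l)}$ near $\vx_0$ and $\R^n$ is spanned by its partial derivatives of orders $1,\dots,l$ at $\vx_0$. When this holds almost everywhere, $\cM$ is called \emph{$l$-non-degenerate}, or just \emph{non-degenerate} if the value of $l$ is immaterial.

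For $\theta\equiv0$, Kleinbock \& Margulis \cite{KM} proved that such manifolds are extremal. The convergence half of Groshev's criterion followed in \cite{Ber,BKM}, the divergence half in \cite{BBKM}, and the Hausdorff measure form of the latter in \cite{BDV}. Inhomogeneous extremality was obtained in \cite{BVitp}, and inhomogeneous divergence on curves in \cite{Bad}. The general inhomogeneous theorem is due to Badziahin, Beresnevich \& Velani \cite{BBV}. It consists of the following two statements, and our purpose is to give a simpler proof of both.

\begin{theorem}\label{conv}
Suppose that $\cM\subset\R^n$ is $l$-non-degenerate and that $\theta|_\cM\in C^{(l)}$. For every multivariable approximating function $\Psi$,
$$
\sum_{\va\in\Z^n\nz}\Psi(\va)<\infty\qquad\Longrightarrow\qquad\big|\cW_n^\theta(\Psi)\cap\cM\big|_\cM=0 .
$$
\end{theorem}

For divergence, fix positive weights $\vv=(v_1,\dots,v_n)$ with sum $n$, and let $|\va|_\vv:=\max_i|a_i|^{1/v_i}$.

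\begin{theorem}\label{div}
Suppose that $\cM\subset\R^n$ is non-degenerate of dimension $m$ and that $\theta|_\cM\in C^{(2)}$. Let $s>m-1$ and let $\Psi(\va)=\psi(|\va|_\vv)$ with $\psi$ positive and non-increasing. Then
\begin{equation}\label{main}
\sum_{\va\in\Z^n\nz}|\va|\left(\frac{\Psi(\va)}{|\va|}\right)^{s+1-m}=\infty\qquad\Longrightarrow\qquad\cH^s\big(\cW_n^\theta(\Psi)\cap\cM\big)=\cH^s(\cM).
\end{equation}
\end{theorem}

The proof also applies to the wider class of manifolds introduced in \cite{BBV}. Set
$$
\Phi_\vv(Q,\delta):=\big\{\vy\in\cM:\ \|\va\cdot\vy\|<\delta Q^{-n}\text{ for some }\va\in\Z^n\nz\text{ with }|\va|_\vv\le Q\big\}.
$$
One calls $\cM$ \emph{$\vv$-nice} if almost every point has a neighbourhood $\Omega\subset\cM$ such that, for some $\delta,\omega\in(0,1)$,
\begin{equation}\label{nicedef}
\limsup_{Q\to\infty}|\Phi_\vv(Q,\delta)\cap B|_\cM\le\omega|B|_\cM\qquad\text{for all balls }B\subset\Omega.
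\end{equation}

\begin{theorem}\label{nice}
Let $\cM$ be a $\vv$-nice $C^{(2)}$ manifold of dimension $m$, and let $\theta$, $s$, $\Psi$ be as in Theorem~\ref{div}. If $s<m$, suppose also that
\begin{equation}\label{norm}
\text{some coordinate $y_j$ of maximal weight $v_j=|\vv|$ is not locally constant on $\cM$.}
\end{equation}
Then \eqref{main} holds.
\end{theorem}

\subsection{Remarks}

\noindent\emph{Remark 1.} Theorems~\ref{conv} and~\ref{div} are Theorems~1 and~2 of \cite{BBV} with the same hypotheses (we refer to the arXiv version throughout). Theorem~\ref{nice} is Theorem~3 of that paper. Condition \eqref{norm} is absent from the statement there, but it enters the proof, which assumes both $v_1=|\vv|$ and $f_1(\vx)=x_1$. The condition is automatic when the weights are equal, and when $\cM$ is non-degenerate.

\medskip
\noindent\emph{Remark 2.} For $s<m$, Theorem~\ref{nice} is false without \eqref{norm}. Take $\cM=\{\sqrt2\}\times(0,1)$, $\vv=(\frac32,\frac12)$ and $\theta\equiv0$. As $\|a_1\sqrt2\|\gg|a_1|^{-1}$, vectors with $a_2=0$ do not contribute to $\Phi_\vv(Q,\delta)$ for large $Q$. Any other vector contributes measure at most $2\delta Q^{-2}(|B|_\cM+2/|a_2|)$ inside an interval $B$. The total is at most $12\delta|B|_\cM+o(1)$, so $\cM$ is $\vv$-nice.

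Now let $s=\frac12$ and $\psi(r)=r^{-11/2}$. Each dyadic range $|\va|_\vv\asymp Q$ adds $\gg Q^{2+3/4-11/4}=1$ to the sum in \eqref{main}, which therefore diverges. On the other hand, the inequality $\|\va\cdot\vy\|<\Psi(\va)$ is soluble on $\cM$ for only finitely many $\va$ with $a_2=0$. For $a_2\ne0$ it defines $O(|a_2|)$ intervals of length at most $2\Psi(\va)/|a_2|$. Since
$$
\sum_{a_2\neq 0}|a_2|^{1/2}\Psi(\va)^{1/2}\ll\sum_{t\ge0}2^{(2+1/4-11/4)t}<\infty,
$$
we get $\cH^{1/2}(\cW_2^0(\Psi)\cap\cM)=0$, whereas $\cH^{1/2}(\cM)=\infty$.

\subsection{Comparison with earlier proofs}

We quote one result from the metric theory, namely the homogeneous small-gradient estimate of \cite{BKM} (Theorem~\ref{bkm} below). It is quoted in \cite{BBV} too, and it is not needed for Theorem~\ref{nice}. Beyond that we use only textbook facts, chiefly Minkowski's theorem on successive minima and the differentiation of measures.

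\medskip
\noindent\emph{Convergence.} The proof in \cite{BBV} shows that the functions $a_0+\va\cdot\vf+\theta$ and their gradients are uniformly $(C,\alpha)$-good in $m$ variables. It then verifies the axioms of the Inhomogeneous Transference Principle of \cite{BVitp}. Later work such as \cite{BGGV} uses the same tools. We keep the division into large and small gradients, which comes from \cite{BKM}, but place the threshold at $|\va|^{1-1/l}$ and work on segments of length about $|\va|^{-1/l}$. A gradient that is small at one point of such a segment is small on all of it. What remains is one interpolation inequality in one variable.

Several ideas here are borrowed. Enlarging the solution intervals and subtracting two solutions where they overlap is Sprind\v zuk's method of essential and inessential domains \cite{Spr}, and is also the mechanism behind \cite{BVitp}. Lemma~\ref{interp} is the interpolation argument of \cite[\S3]{KM}. Case~A below is an easy variant of \cite[Theorem~1.3]{BKM}.

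\medskip
\noindent\emph{Divergence.} The proof in \cite{BBV} trims the resonant hypersurfaces, checks two intersection conditions, and appeals to the ubiquity theorems of \cite{BDV}. We replace all of this by two lemmas on the real line, both proved here. Lemma~\ref{gaps} obtains full measure by summing over the gaps of a compact set, in the spirit of the classical Marcinkiewicz integral, and needs no estimate for overlaps. Lemma~\ref{mtp} is a one-dimensional case of the Mass Transference Principle of Beresnevich \& Velani \cite{BVmtp}; other proofs of that principle are in \cite{HS,EB,He}. We deduce it from the fact that a singular measure has derivative zero almost everywhere.

The idea of combining mass transference with slicing is from \cite{BVslice}. The use of successive minima in \S\ref{last} follows \cite{BBKM,BBV} and goes back to Baker \& Schmidt \cite{BS}.

\subsection{Global assumptions and conventions}

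The proofs are local. We therefore work with a parameterisation $\vf=(f_1,\dots,f_n):U\to\cM$, where $U\subset\R^m$ is open and $\vf$ is an embedding. Such a map is locally bi-Lipschitz, so locally it changes Lebesgue and Hausdorff measures by bounded factors only. We write $\theta$ for $\theta\circ\vf$ and put
$$
F_\va:=\va\cdot\vf+\theta,\qquad\cA:=\vf^{-1}\big(\cW_n^\theta(\Psi)\big).
$$
A $1$-non-degenerate manifold is an open subset of $\R^n$, and in that case we take $\vf$ to be the identity.

\medskip
\noindent\emph{Notation.} Lebesgue measure in dimension $k$ is $|\cdot|_k$. Cubes have sides parallel to the axes, $\ve_i$ is the $i$-th coordinate vector, and $\partial_i$ and $\partial_\vu$ denote differentiation along $\ve_i$ and $\vu$. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning. The constants in them never depend on $\va$, $\vx$ or the size parameters $T_i$ and $Q$.

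\section{The convergence theory}\label{convergence}

In this section we prove Theorem~\ref{conv}. The easy case $l=1$ is dealt with at the end of \S\ref{caseA}, so let $l\ge2$. Fix a point $\vx_0$ at which $\vf$ is $l$-non-degenerate. Let $V$ be an open cube centred at $\vx_0$ on which the derivatives of $\vf$ and $\theta$ up to order $l$ are bounded, and which is small enough for \S\ref{prelim}. Let $B\subset V$ be any closed cube. It suffices to show that $|\cA\cap B|_m=0$.

Given $T_1,\dots,T_n\ge1$, put
$$
P:=T_1\cdots T_n,\qquad H:=\max_iT_i,\qquad\rho:=H^{-1/l},\qquad K:=4C_0H\rho .
$$
Here $C_0\ge1$ is a constant such that $\nabla F_\va$ is $C_0H$-Lipschitz on $V$ whenever $|\va|\le H$. For these $\va$ we thus have
\begin{equation}\label{osc}
|\nabla F_\va(\vx)-\nabla F_\va(\vx')|\le K/2\qquad\text{if }\vx,\vx'\in V\text{ and }|\vx-\vx'|\le2\rho.
\end{equation}
We shall prove the following two estimates for all large $H$.

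\medskip
\noindent\textbf{Case A.} \emph{If $|\va|\le H$ and $\eta>0$, then}
$$
\big|\{\vx\in B:\ \|F_\va(\vx)\|<\eta,\ |\nabla F_\va(\vx)|\ge K\}\big|_m\le10\,\eta\,|B|_m .
$$

\noindent\textbf{Case B.} \emph{Let $E$ be the set of $\vx\in B$ for which some $\va\in\Z^n$ satisfies}
\begin{equation}\label{sysB}
\|F_\va(\vx)\|<P^{-1},\qquad|\nabla F_\va(\vx)|<K,\qquad|a_i|\le T_i\ \ (1\le i\le n),\qquad|\va|\ge H/2 .
\end{equation}
\emph{Then $|E|_m\ll H^{-\gamma}$ for some $\gamma=\gamma(l,m,n)>0$.}

\medskip
Let us first deduce the theorem. For $\vt\in\Z_{\ge0}^n\nz$ take $T_i=2^{t_i}$, and consider the block of $\va\in\Z^n$ with $\lfloor T_i/2\rfloor\le|a_i|<T_i$ for all $i$. These blocks partition $\Z^n\nz$. Each has at most $2^nP$ elements, and they satisfy $|\va|\ge H/2$ and
$$
\Psi(\va)\le\eta_\vt:=\Psi(\lfloor T_1/2\rfloor,\dots,\lfloor T_n/2\rfloor).
$$
There are at least $4^{-n}P$ integer vectors $\vb$ with $T_i/4<b_i\le T_i/2$ when $t_i>0$ and $b_i=0$ when $t_i=0$. They satisfy $\Psi(\vb)\ge\eta_\vt$, and different $\vt$ give different $\vb$. Hence $\sum_\vt P\eta_\vt<\infty$. In particular $\eta_\vt\le P^{-1}$ for all but finitely many $\vt$.

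By Cases A and B, for large $|\vt|$ the set of $\vx\in B$ with $\|F_\va(\vx)\|<\Psi(\va)$ for some $\va$ in the block has measure $\ll P\eta_\vt+2^{-\gamma|\vt|}$. This is summable over $\vt$, so $|\cA\cap B|_m=0$ by the Borel--Cantelli lemma.

\subsection{Establishing Case A}\label{caseA}

\begin{lemma}\label{steep}
Let $F$ be $C^{(1)}$ on a cube $B'$ of side $b$. Suppose that $d\le|\partial_iF|\le3d$ on $B'$ for some $i$ and some $d\ge1/b$. Then $|\{\vx\in B':\|F(\vx)\|<\eta\}|_m\le10\eta|B'|_m$ for all $\eta>0$.
\end{lemma}

\begin{proof}
We may assume $\eta\le\frac12$. On a segment crossing $B'$ in direction $\ve_i$, the function $F$ is monotonic and comes within $\eta$ of at most $3db+2\le5db$ integers. Each of them accounts for length at most $2\eta/d$. Now apply Fubini's theorem.
\end{proof}

For large $H$ we can divide $B$ into equal cubes of side between $\rho$ and $2\rho$. Suppose that one of them contains a point $\vx$ with $|\partial_iF_\va(\vx)|\ge K$ for some $i$, and put $d:=\frac12|\partial_iF_\va(\vx)|$. By \eqref{osc}, $d\le|\partial_iF_\va|\le3d$ on this cube. Also $d\rho\ge2H\rho^2\ge1$, because $l\ge2$. Summing the bound of Lemma~\ref{steep} over these cubes gives Case~A.

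The same lemma proves Theorem~\ref{conv} for $l=1$. Then $\partial_iF_\va=a_i+O(1)$ on any closed cube $B\subset U$. For large $|\va|$ the lemma applies to $B$ with $d=|\va|/2$ and $\eta=\Psi(\va)$, and the Borel--Cantelli lemma finishes the proof.

\subsection{Preliminaries for Case B}\label{prelim}

\subsubsection{The homogeneous estimate}

\begin{theorem}[Bernik, Kleinbock \& Margulis {\cite[Theorem~1.4]{BKM}}]\label{bkm}
If $\vf$ is $l$-non-degenerate at $\vx_0$, there are a ball $V_0$ centred at $\vx_0$ and a constant $C_1$ with the following property. Let $0<\eta\le1$, $K'>0$ and $T_1',\dots,T_n'\ge1$, and suppose that $\xi:=\eta K'T_1'\cdots T_n'/\max_iT_i'\le1$. Then the set of $\vx\in V_0$ for which some $\vq\in\Z^n\nz$ satisfies
$$
\|\vq\cdot\vf(\vx)\|<\eta,\qquad|\nabla(\vq\cdot\vf)(\vx)|<K',\qquad|q_i|<T_i'\quad(1\le i\le n)
$$
has measure at most $C_1\max\{\eta,\xi^{1/(n+1)}\}^{1/(m(2l-1))}$.
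\end{theorem}

We require that $V\subset V_0$. Put $\Delta:=\rho^{-1/2}P^{-1}$, and let $S$ be the set in Theorem~\ref{bkm} with
$$
\eta=2\Delta,\qquad K'=3K,\qquad T_i'=3T_i .
$$
Then $\Delta\le H^{-3/4}$ and $\xi\ll\Delta KP/H\ll\rho^{1/2}$. So for large $H$ we have $2\Delta<1$ and
\begin{equation}\label{S}
|S|_m\ll H^{-\gamma_0},\qquad\text{where }\gamma_0=\gamma_0(l,m,n)>0 .
\end{equation}

\subsubsection{Restriction to lines}

Let $\vc\in\R^n$ with $|\vc|=1$. By non-degeneracy, $\vc\cdot\vf$ has a non-zero partial derivative at $\vx_0$ of some order $k\in\{1,\dots,l\}$. Hence $\partial_\vu^k(\vc\cdot\vf)(\vx_0)\ne0$ for some Euclidean unit vector $\vu$, and this derivative stays bounded away from zero for all nearby $\vc$ and $\vx$. The set of $\vc$ is compact. So, if $V$ is small enough, there is a finite list of pairs $(\vu,k)$ such that every $\va$ satisfies $|\partial_\vu^k(\va\cdot\vf)|\asymp|\va|$ throughout $V$ for some pair in the list.

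The derivatives of $\theta$ are bounded. Therefore, when $H$ is large, each $\va$ with $H/2\le|\va|\le H$ has a pair in the list for which
\begin{equation}\label{type}
|\partial_\vu^kF_\va|\asymp H\qquad\text{throughout }V.
\end{equation}
Choose one such pair and call it the \emph{type} of $\va$. On lines parallel to $\vu$ we shall use the following inequality.

\begin{lemma}\label{interp}
Let $k\ge1$, and let $g$ be $C^{(k)}$ on a bounded interval $J$ with $|g^{(k)}|\asymp H$. If $|g|<\eta$ on a subset of $J$ of measure $\varepsilon|J|_1>0$, then
$$
\sup_J|g|+H|J|_1^k\ll\eta\,\varepsilon^{-k}.
$$
The implied constant depends only on $k$ and on the constants in the hypothesis.
\end{lemma}

\begin{proof}
Let $h:=\varepsilon|J|_1/(3k)$. The subset cannot be covered by $k$ intervals of length $2h$, so it contains points $x_0,\dots,x_k$ at mutual distances at least $h$. The divided difference $\sum_ig(x_i)\prod_{j\ne i}(x_i-x_j)^{-1}$ is $O(\eta h^{-k})$, and it equals a value of $g^{(k)}/k!$. Thus $H|J|_1^k\ll\eta\varepsilon^{-k}$. The Lagrange polynomial interpolating $g$ at $x_1,\dots,x_k$ is $O(\eta\varepsilon^{1-k})$ on $J$, and it differs from $g$ there by $O(H|J|_1^k)$. This bounds $\sup_J|g|$.
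\end{proof}

\subsection{Establishing Case B}

Fix a type $(\vu,k)$, and let $E'$ be the part of $E$ arising from vectors $\va$ of this type. Cut every line parallel to $\vu$ into segments of length $\rho$. For large $H$, each segment $I$ that meets $B$ lies in $V$. We claim that
\begin{equation}\label{claim}
|E_I|_1\ll\rho^{1/(2l)}|I|_1,\qquad\text{where }E_I:=(E'\setminus S)\cap I .
\end{equation}
By Fubini's theorem this gives $|E'\setminus S|_m\ll\rho^{1/(2l)}$. Since there are finitely many types, Case~B then follows from \eqref{S}.

To prove \eqref{claim}, consider the functions $F=F_\va+a_0$, where $a_0\in\Z$ and $\va$ is a vector of our type satisfying \eqref{sysB} at some point of $I$. By \eqref{osc}, $|\nabla F|<3K/2$ on the whole of $I$. Let $\cJ$ be the family of all connected components of the sets $\{\vx\in I:|F(\vx)|<\Delta\}$, each labelled by its pair $(\va,a_0)$. This family covers $E_I$, because $P^{-1}\le\Delta$. It is finite by \eqref{type} and Rolle's theorem.

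\medskip
\noindent\emph{Overlaps lie in $S$.} Suppose that $\vx$ lies in two intervals with different labels $(\va,a_0)$ and $(\va',a_0')$. Put $\vq:=\va-\va'$. On subtracting, $\theta$ cancels and we obtain
$$
|\vq\cdot\vf(\vx)+a_0-a_0'|<2\Delta,\qquad|\nabla(\vq\cdot\vf)(\vx)|<3K,\qquad|q_i|\le2T_i .
$$
As $2\Delta<1$, we have $\vq\ne0$. Hence $\vx\in S$.

\medskip
\noindent\emph{The set $E_I$ is sparse in each interval.} Let $J\in\cJ$ belong to the function $F$. A point of $E_I\cap J$ lies in no interval with another label, so the solution of \eqref{sysB} at that point must be the one given by $F$. Thus $|F|<P^{-1}$ on $E_I\cap J$.

If $J\ne I$, then $|F|=\Delta$ at an endpoint of $J$. If $J=I$, then $H|J|_1^k\ge H\rho^l=1>\Delta$. In both cases $\sup_J|F|+H|J|_1^k\ge\Delta$, and Lemma~\ref{interp} yields
$$
|E_I\cap J|_1\ll(P\Delta)^{-1/k}|J|_1\le\rho^{1/(2l)}|J|_1 .
$$

Finally, take a minimal subfamily of $\cJ$ covering $E_I$. Among three intervals with a common point, one lies in the union of the other two. So no point is covered three times, and the subfamily has total length at most $2|I|_1$. Summing over it gives \eqref{claim}, and Theorem~\ref{conv} is proved.\qed

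\section{The divergence theory}

We prove Theorems~\ref{div} and~\ref{nice} together. If $s>m$, then $\cH^s(\cM)=0$ and there is nothing to prove. So let $\sigma:=s+1-m\in(0,1]$, and assume that the sum in \eqref{main} diverges. There are $O(2^{nt})$ vectors with $2^t\le|\va|_\vv<2^{t+1}$, and each has $|\va|\ll2^{|\vv|t}$. Hence
\begin{equation}\label{dyadic}
\sum_{t\ge0}2^{(n+|\vv|(1-\sigma))t}\,\psi(2^t)^\sigma=\infty .
\end{equation}

\subsection{A common hypothesis for Theorems \ref{div} and \ref{nice}}

For a given $\delta$, write $G(Q):=\{\vx\in U:\vf(\vx)\notin\Phi_\vv(Q,\delta)\}$.

\begin{lemma}\label{common}
Under the hypotheses of either theorem, almost every point of $U$ is the centre of an open cube $V$ such that $\vf$ and $\theta$ are $C^{(2)}$ near $\overline V$ and, for some $\delta\in(0,1)$,
\begin{equation}\label{G}
\liminf_{Q\to\infty}|A\cap G(Q)|_m>0\qquad\text{for every compact $A\subset V$ with }|A|_m>0 .
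\end{equation}
\end{lemma}

\begin{proof}
If $\cM$ is $\vv$-nice, take $V$ with $\vf(V)\subset\Omega$. The density theorem provides a ball $B\subset\Omega$ with $|\vf(A)\cap B|_\cM>\omega|B|_\cM$, and \eqref{G} follows from \eqref{nicedef}.

If $\cM$ is $l$-non-degenerate, we may assume that $l\ge2$, since the identity map is $2$-non-degenerate. Use \S\ref{convergence} with $\theta\equiv0$ and $T_i=Q^{v_i}$, so that $P=Q^n$. Choose a closed cube $B\subset V$ with $|A\cap B|_m>\frac12|B|_m$. A point of $B\setminus G(Q)$ lies either in $S$ or in one of at most $3^nP$ sets from Case~A with $\eta=\delta/P$. By \eqref{S},
$$
|B\setminus G(Q)|_m\le10\cdot3^n\delta\,|B|_m+o(1)\qquad(Q\to\infty).
$$
So \eqref{G} holds with $\delta=3^{-n}/20$.
\end{proof}

\subsection{Limsup sets on the line}

In the next two lemmas, $Z_t$ are closed subsets of $\R$ and $r_t,w_t$ are positive numbers. The distance to the empty set is infinite.

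\begin{lemma}\label{gaps}
Let $A\subset\R$ be non-empty and compact, and let $0<\lambda<1$. Suppose that $w_{t+1}\le\lambda w_t$ and $\dist(A,Z_t)\ge w_t$ for all $t\ge N$. Then
$$
\sum_{t\ge N}\frac{w_t}{r_t}\,\big|\{x\in A:\dist(x,Z_t)\le r_t\}\big|_1\le\frac{2(\diam A+2w_N)}{1-\lambda}.
$$
\end{lemma}

\begin{proof}
Call the components of $\R\setminus A$ gaps, and let $n_t$ be the number of gaps of length at least $w_t$. These gaps contain $Z_t$, so the set in the $t$-th term has measure at most $2r_tn_t$. The sum is therefore at most
$$
2\sum_{t\ge N}w_tn_t=2\sum_{\text{gaps }J}\ \sum_{t\ge N:\ w_t\le|J|_1}w_t .
$$
The inner sum is at most $|J|_1/(1-\lambda)$ for a bounded gap, and at most $w_N/(1-\lambda)$ for each of the two unbounded gaps.
\end{proof}

\begin{lemma}\label{mtp}
Let $0<\sigma<1$ and $w_t\to0$. Suppose that almost every $x$ in a compact interval $I$ satisfies $\dist(x,Z_t)\le w_t^\sigma$ for infinitely many $t$. Let $O_i$ be countably many open intervals with $\sum_i|O_i|_1^\sigma<\infty$ that cover
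$$
\Lambda:=\{x\in I:\dist(x,Z_t)\le w_t\text{ for infinitely many }t\}.
$$
Then $\sum_i|O_i|_1\ge|I|_1$.
\end{lemma}

\begin{proof}
Call a closed interval $J\subset I$ \emph{light} if the lengths of the $O_i$ that meet it have sum less than $|J|_1$. We claim that every light interval contains light intervals $[z-w_t,z+w_t]$ with $z\in Z_t$ and $t$ arbitrarily large.

Let $\mu$ be the finite measure with an atom of mass $|O_i|_1^\sigma$ at the centre of each $O_i$. It is singular, so for almost every $x$ we have (see \cite[Chapter~7]{Rud})
\begin{equation}\label{sing}
\mu([x-h,x+h])=o(h)\qquad(h\to0).
\end{equation}
If $J$ is light, then $J\setminus\bigcup_i\overline{O_i}$ has positive measure. Choose $x$ in this set and interior to $J$, such that \eqref{sing} holds and $|x-z_t|\le w_t^\sigma$ with $z_t\in Z_t$ for infinitely many $t$. Let $t\to\infty$ through these values, and put
$$
J_t:=[z_t-w_t,z_t+w_t],\qquad M_t:=\sum_{O_i\cap J_t\ne\emptyset}|O_i|_1^\sigma .
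$$
For large $t$, all points of $J_t$ are within $2w_t^\sigma$ of $x$, and so $J_t\subset J$. Each fixed $O_i$ eventually misses $J_t$, whence $M_t\to0$. Once $M_t\le1$, any $O_i$ meeting $J_t$ has length at most $M_t$, so its centre is within $2w_t^\sigma+M_t$ of $x$. Now \eqref{sing} gives $M_t=o(2w_t^\sigma+M_t)$, that is, $M_t=o(w_t^\sigma)$. The lengths of the $O_i$ meeting $J_t$ therefore have sum at most $M_t^{1/\sigma}=o(w_t)$. This proves the claim.

If the lemma fails, then $I$ is light. The claim then produces nested light intervals shrinking to a point of $\Lambda$. An interval $O_i$ containing this point meets all of them, and so is shorter than all of them. This is impossible.
\end{proof}

\subsection{The resonant sets}

Let $V$ and $\delta$ be as in Lemma~\ref{common}. Fix an index $j$ and a compact set $X\subset V$ on which
\begin{equation}\label{X}
\partial_1f_j\ne0\qquad\text{and}\qquad\partial_1f_i=0\ \text{ for every $i$ with }v_i>v_j .
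\end{equation}
Distances will be measured in the direction $\ve_1$ only. Thus, for compact $Z\subset\R^m$, let
$$
d_1(\vx,Z):=\inf\{|h|:\vx+h\ve_1\in Z\}.
$$
The sets $\{\vx:d_1(\vx,Z)\le w\}$ are compact, so this is a Borel function of $\vx$.

\begin{prop}\label{res}
There are constants $\kappa,c,C>0$, with $C$ a power of $2$, for which the following holds. For $Q=2^t$ put
$$
Z_t:=\big\{\vz\in\overline V:\ F_\va(\vz)\in\Z\text{ for some }\va\in\Z^n\text{ with }Q\le|\va|_\vv\le CQ\big\},
$$
$$
r_t:=\kappa\,Q^{-n-v_j},\qquad w_t:=c\,Q^{-v_j}\min\{\psi(CQ),Q^{-n}\}.
$$
\begin{itemize}
\item[\rm(a)] If $t$ is large, then $d_1(\vx,Z_t)\le r_t$ for all $\vx\in X\cap G(Q)$.
\item[\rm(b)] If $\vx\in X$ and $d_1(\vx,Z_t)\le w_t$ for infinitely many $t$, then $\vx\in\cA$.
\end{itemize}
\end{prop}

\subsubsection{Proof of Theorems \ref{div} and \ref{nice} modulo Proposition \ref{res}}

Suppose that $\sigma=1$ or $v_j=|\vv|$. In either case
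$$
w_t^\sigma/r_t\gg\min\big\{Q^{n+|\vv|(1-\sigma)}\psi(CQ)^\sigma,\,1\big\},
$$
so $\sum_tw_t^\sigma/r_t=\infty$ by \eqref{dyadic}. We deduce that
\begin{equation}\label{full}
\text{almost every $\vx\in X$ satisfies $d_1(\vx,Z_t)\le w_t^\sigma$ for infinitely many $t$.}
\end{equation}
Indeed, if not, there are a large $N$ and a compact set $A\subset X$ of positive measure on which $d_1(\cdot,Z_t)>w_t^\sigma$ for all $t\ge N$. Since $\psi$ is non-increasing, $w_{t+1}^\sigma\le2^{-\sigma v_j}w_t^\sigma$. Apply Lemma~\ref{gaps}, with $w_t^\sigma$ in place of $w_t$, on every line parallel to $\ve_1$ that meets $A$. Using (a) and integrating over these lines, we get
$$
\sum_{t\ge N}\frac{w_t^\sigma}{r_t}\,|A\cap G(2^t)|_m<\infty .
$$
This contradicts \eqref{G}, and \eqref{full} follows.

\medskip
\noindent\emph{The case $s=m$.} Here $\sigma=1$, so \eqref{full} and (b) show that almost all of $X$ lies in $\cA$, whatever the index $j$. Since $\partial_1\vf$ never vanishes, every point of $V$ satisfies \eqref{X} for some $j$. For each $j$ these points form a countable union of compact sets. Hence $\cA$ has full measure in $V$, and therefore in $U$. This is \eqref{main} for $s=m$.

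\medskip
\noindent\emph{The case $s<m$.} Condition \eqref{norm} holds in both theorems. After renumbering the variables $x_1,\dots,x_m$, it gives an index $j$ with $v_j=|\vv|$ and a non-empty open set on which $\partial_1f_j\ne0$. Choose $V$ inside this set. Then any closed cube $X=I\times Y\subset V$, with $I\subset\R$ and $Y\subset\R^{m-1}$, satisfies \eqref{X}. (If $m=1$, then $Y$ is a point of measure one.) It suffices to show that $\cH^s(\cA\cap X)=\infty$.

Suppose not. Then $\cA\cap X$ has covers by open cubes whose sides $b_i$ are uniformly as small as we wish, while $\sum_ib_i^s$ stays bounded. As $s<m$, one of these covers satisfies
$$
\sum_ib_i^s<\infty\qquad\text{and}\qquad\sum_ib_i^m<|X|_m .
$$
For $\vy\in Y$, let $O_i(\vy)$ be the open interval, possibly empty, that the $i$-th cube cuts from the line $\R\times\{\vy\}$. Then
$$
\int_Y\sum_i|O_i(\vy)|_1^\sigma\,d\vy\le\sum_ib_i^{\sigma+m-1}=\sum_ib_i^s<\infty .
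$$
Together with \eqref{full}, Fubini's theorem and (b), this shows that Lemma~\ref{mtp} applies on almost every such line. Thus $\sum_i|O_i(\vy)|_1\ge|I|_1$ for almost every $\vy\in Y$. Integrating gives $\sum_ib_i^m\ge|X|_m$, a contradiction.\qed

\subsection{Proof of Proposition \ref{res}}\label{last}

Let $\vx\in X\cap G(Q)$. The symmetric convex body
$$
D:=\big\{(a_0,\va)\in\R^{n+1}:\ |a_0+\va\cdot\vf(\vx)|\le Q^{-n},\ \ |a_i|\le Q^{v_i}\ (1\le i\le n)\big\}
$$
has volume $2^{n+1}$. Its first minimum is at least $\delta$, because $\vx\in G(Q)$. By Minkowski's theorem \cite{Cas}, the product of its $n+1$ successive minima is at most $1$. So $\delta^{-n}D$ contains $n+1$ linearly independent integer vectors. Rounding coordinates with respect to these vectors shows that every translate of $\kappa D$ contains an integer point, where $\kappa:=(n+1)\delta^{-n}$.

Let $L\ge\kappa+1$ be a constant. Consider the translate centred at $(b_0,\vb)$, where $\vb:=LQ^{v_j}\ve_j$ and $b_0:=-\vb\cdot\vf(\vx)-\theta(\vx)$. It contains an integer point $(a_0,\va)$, and then
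\begin{equation}\label{point}
|a_0+F_\va(\vx)|\le\kappa Q^{-n},\qquad|a_i-b_i|\le\kappa Q^{v_i}\quad(1\le i\le n).
\end{equation}
By \eqref{X},
$$
\partial_1F_\va(\vx)=LQ^{v_j}\,\partial_1f_j(\vx)+O(Q^{v_j}),
$$
with an implied constant independent of $L$. Since $|\partial_1f_j|$ is bounded away from zero on $X$, we can fix $L$, independently of $\vx$ and $Q$, so that
\begin{equation}\label{slope}
|\partial_1F_\va(\vx)|\ge2Q^{v_j}.
\end{equation}
Let $C$ be a power of $2$ with $C^{v_i}\ge L+\kappa$ for all $i$. Then \eqref{point} gives $Q\le|\va|_\vv\le CQ$.

For any $\va$ with $|\va|_\vv\le CQ$, the second derivatives of $F_\va$ are $O(Q^n)$ on $\overline V$. So, for any two points $\vx$ and $\vx+h\ve_1$ of $\overline V$ with $|h|\le Q^{-n}$, Taylor's formula gives
\begin{equation}\label{taylor}
F_\va(\vx+h\ve_1)=F_\va(\vx)+h\,\partial_1F_\va(\vx)+O(|h|).
\end{equation}

\medskip
\noindent\textbf{Verifying (a).} For large $t$ we have $r_t\le Q^{-n}$ and $\vx\pm r_t\ve_1\in V$. By \eqref{point}, \eqref{slope} and \eqref{taylor}, the function $a_0+F_\va$ constructed above has opposite signs at these two points. It therefore vanishes between them, at a point of $Z_t$.

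\medskip
\noindent\textbf{Verifying (b).} Let $c\le1$, so that $w_t\le Q^{-n}$. Suppose that $\vx\in X$ and $\vx+h\ve_1\in Z_t$ with $|h|\le w_t$, and let $\va$ be a corresponding vector from the definition of $Z_t$. By \eqref{X} we have $|\partial_1F_\va(\vx)|\ll Q^{v_j}$. Hence \eqref{taylor} gives
$$
\|F_\va(\vx)\|\ll Q^{v_j}w_t\le c\,\psi(CQ),
$$
with an implied constant independent of $c$. If $c$ is small enough, it follows that $\|F_\va(\vx)\|<\psi(CQ)\le\Psi(\va)$. As $|\va|_\vv\ge2^t$, infinitely many $t$ give infinitely many $\va$, and so $\vx\in\cA$.\qed

\end{document}
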